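# Regression on Jackknife Pseudo-Observations from Interval-Censored Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Censored event times are often related to covariates by regressing jackknife pseudo-observations on those covariates. It has been an open question whether this is valid for interval-censored data when the pseudo-observations come from the nonparametric maximum likelihood estimator, which converges only at the cube-root rate. This article shows that it is, for any number of separated inspections per individual. Regression for restricted mean survival is root-$n$ consistent and asymptotically normal, with conservative sandwich standard errors. Regression for a survival probability converges at the cube-root rate, up to logarithms. The delete-one jackknife variance estimate for a restricted mean is also consistent.

## 1 Introduction

Many events are not seen when they happen. An infection or a relapse is detected at a clinic visit, and is known only to have occurred since the previous one. The standard nonparametric estimate of the event time distribution from such data is the maximum likelihood estimator (NPMLE) of Turnbull (1976). Usually, however, one also wants to know how survival depends on covariates.

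For right-censored data, Andersen, Klein and Rosthøj (2003) gave a simple answer. The quantity of interest is estimated from the pooled sample, each individual receives a jackknife pseudo-observation, and these are used as responses in an ordinary regression. Han, Andrei and Tsui (2012, 2014) carried this procedure over to current status and interval-censored data.

The available theory does not cover that extension. Graw, Gerds and Schumacher (2009), Jacobsen and Martinussen (2016), and Overgaard, Parner and Pedersen (2017) rely on a second-order expansion of the estimator as a functional of the empirical distribution. No such expansion is available for the NPMLE, a step function whose jumps move when an observation is deleted. Bouaziz (2023, section 4.1) observes that its slow convergence rules out even the linear representation from which the usual justification starts. Later work has therefore replaced the NPMLE by splines or parametric models (Sabathé et al., 2020; Johansen et al., 2021; Bouaziz, 2023) or smoothed it with a kernel (Anyaso-Samuel, Bandyopadhyay and Datta, 2023). Each replacement needs a model or a tuning parameter, and parametric pseudo-observations do not in general have the correct conditional mean (Bouaziz, 2023).

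This article proves that the unmodified procedure is valid. The results concern the exact delete-one jackknife of the unsmoothed NPMLE, and cover both of the usual targets: restricted means and survival probabilities.

The closest earlier results are the asymptotic normality of smooth functionals of the NPMLE, proved by Groeneboom and Wellner (1992) and Huang and Wellner (1995) for one inspection and by Geskus and Groeneboom (1997) for two. We use their information equation. Asymptotic linearity does not settle the question, however. Pseudo-observations multiply differences of remainders by $n$, and the jackknife fails for as simple an asymptotically linear statistic as the median (Miller, 1974). One can avoid this difficulty in variance estimation by deleting large groups of observations (e.g. Li, Ertefaie and van der Laan, 2026), but the regression needs one response per individual. The main work below is a joint analysis of the jumps of all $n$ leave-one-out estimates.

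Section 2 gives the model and the results. Section 3 works out a two-group comparison in closed form, and Section 4 discusses limitations. The proofs are in the appendices.

## 2 Regressing pseudo-observations on covariates

Informally, a weighted sum of deletion effects measures how the estimate responds when the sample is reweighted. If the weights depend only on the covariates, the reweighted population is again an interval censoring model, and its distribution function is a mixture of the conditional ones. The response of the estimate should therefore reveal the covariate effects. The theorems below make this precise.

An individual has an event time $T$ with distribution function $F$, covariates $Z$, and a random number $\nu\ge1$ of inspection times $C_1<\dots<C_\nu$ in $[a,b]$. Put $C_0=-\infty$ and $C_{\nu+1}=\infty$. We observe $Z$ and the consecutive pair $X=(L,R)$ with $L<T\le R$, for $n$ independent and identically distributed individuals. We assume the following throughout.

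- **(A1)** The inspection times are independent of $(T,Z)$, and consecutive ones are at least $\delta>0$ apart.
- **(A2)** $F(a)>0$ and $F(b)<1$, and on $[a,b]$ the function $F$ has a density bounded away from zero and infinity.
- **(A3)** $C_1$ and $C_\nu$ have Lipschitz densities $q_-$ and $q_+$ on $[a,b]$. The consecutive pairs of inspection times have an intensity $q(s,t)$ that is Lipschitz on $\{a\le s\le t-\delta,\ t\le b\}$. The total inspection intensity $q_-(t)+\int q(s,t)\,ds$ is bounded away from zero on $[a,b]$.

Current status data are the case $\nu=1$, $q=0$.

Let $\hat F_0$ maximize $\prod_j\{G(R_j)-G(L_j)\}$ over distribution functions $G$, and let $\hat F_i$ do the same without individual $i$. We use the customary versions, whose atoms lie at finite right endpoints of the sample concerned, with any remaining mass at $b$. For a target $\theta=\theta(F)$, the pseudo-observations are
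$$\hat\theta_i=n\,\theta(\hat F_0)-(n-1)\,\theta(\hat F_i),\qquad i=1,\dots,n .$$

Functions $v$ on $[a,b]$, other than distribution functions, are extended by $v(\pm\infty)=0$. Write $\Delta v=v(R)-v(L)$ and $p=F(R)-F(L)$. Let $k(s,t)=k(t,s)=q(s,t)/\{F(t)-F(s)\}$ for $s<t$, and define
$$Kv(t)=\int_a^b k(t,s)v(s)\,ds,\qquad \kappa=\frac{q_-}{F}+\frac{q_+}{1-F}+K1,\qquad \mathcal Iv=\kappa v-Kv .$$
The information operator $\mathcal I$ is invertible (Lemma 1).

The first target is $\theta(F)=\int_a^b\psi(t)F(t)\,dt$, where $\psi$ is piecewise Lipschitz. Up to an additive constant, $\psi=-1_{[a,t_1]}$ gives the mean survival time restricted to $[a,t_1]$. The efficient influence function is
$$\varphi=\Delta u/p,\qquad u=\mathcal I^{-1}\psi .$$
Let $\Pi$ be the orthogonal projection in $L^2(X)$ onto the closed span of the constants and the functions $\Delta v/p$. For a bounded function $A=A(Z)$, put
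$$\zeta_A=(1-\Pi)\{\varphi\,E(A\mid X)\}.$$
We write $P_n$ for the sample average. The symbol $\tilde O(x)$ denotes a quantity that is bounded by $C(\log n)^Cx$, for some constant $C$, with probability tending to one.

**Theorem 1.** *Let $\theta=\int\psi F$. Then $E(\theta+\varphi\mid Z)=\int\psi(t)P(T\le t\mid Z)\,dt$, and*
$$\frac1n\sum_i\{\hat\theta_i-\theta-\varphi(X_i)\}^2=\tilde O(n^{-1/3}).\tag{1}$$
*Moreover, for every bounded $A$,*
$$\frac1n\sum_iA(Z_i)\hat\theta_i=P_n\{A(\theta+\varphi)-\zeta_A\}+\tilde O(n^{-5/9}).\tag{2}$$

By (1), the sample variance of the pseudo-observations converges to $E\varphi^2$. Since $\zeta_1=0$, Tukey's jackknife confidence interval for $\theta$ is asymptotically exact whenever $E\varphi^2>0$.

The second target, the distribution function at a point, has no influence function. Weighted averages of its pseudo-observations nevertheless converge to the right limit.

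**Theorem 2.** *Let $\theta=F(t_0)$ with $a<t_0<b$. Then $n^{-1}\sum_i|\hat\theta_i|=\tilde O(1)$, and for every bounded $A$,*
$$\frac1n\sum_iA(Z_i)\hat\theta_i=E\{A\,P(T\le t_0\mid Z)\}+\tilde O(n^{-1/3}).$$

Now suppose that the target, evaluated at the conditional distribution of $T$ given $Z$, equals $\mu(\beta_0,Z)$. The coefficients are estimated by solving
$$\sum_iA(\beta,Z_i)\{\hat\theta_i-\mu(\beta,Z_i)\}=0,\tag{3}$$
where $A$ now has the dimension of $\beta$. Assume that $A$, $\mu$ and their first two $\beta$-derivatives are bounded for $\beta$ near $\beta_0$, and that $M=E(A\,\partial\mu/\partial\beta')$ is invertible. With all functions evaluated at $\beta_0$, let
$$\Sigma=\operatorname{var}\{A(\theta+\varphi-\mu)\},\qquad \Gamma=\operatorname{var}(\zeta_A).$$

**Theorem 3.** *For either target, with probability tending to one, (3) has exactly one root $\hat\beta$ within $n^{-1/4}$ of $\beta_0$.*

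*(a) For $\theta=\int\psi F$,*
$$\sqrt n(\hat\beta-\beta_0)\to_d \mathcal N\big(0,\ M^{-1}(\Sigma-\Gamma)(M^{-1})'\big).$$
*The usual sandwich estimate of this covariance converges in probability to $M^{-1}\Sigma(M^{-1})'$. If $T$ and $Z$ are independent, then $\Gamma=0$.*

*(b) For $\theta=F(t_0)$, we have $\hat\beta-\beta_0=\tilde O(n^{-1/3})$.*

In short, restricted means can be analyzed by fitting the pooled NPMLE, jackknifing it, and passing the result to standard regression software. The reported standard errors are asymptotically conservative, and exact when the covariates have no effect.

## 3 Comparing two groups with current status data

The formulas are explicit when there is a single inspection time $C$ with density $q_0$. In that case
$$\varphi=\frac{\psi(C)}{q_0(C)}\{1(T\le C)-F(C)\},$$
and the functions $\Delta v/p$ span all functions of $X$ with mean zero given $C$.

Let $Z$ indicate one of two equally likely groups, with distribution functions $F^{(0)}$ and $F^{(1)}$. The least squares slope is the difference between the group means of the pseudo-observations. It estimates $\beta=\int\psi(F^{(1)}-F^{(0)})$. For this coefficient the sandwich estimate converges to
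$$4\int\psi^2F(1-F)/q_0-\beta^2,$$
and the correction due to $\Gamma$ is $\int\psi^2(F^{(1)}-F^{(0)})^2/q_0-\beta^2$. The true asymptotic variance is therefore
$$2\int\psi^2\{F^{(0)}(1-F^{(0)})+F^{(1)}(1-F^{(1)})\}/q_0 .$$
This is also the variance obtained by fitting a separate NPMLE in each group. In this example, working from the pooled estimate costs no precision.

## 4 Discussion and conclusion

We showed that the slow convergence of the NPMLE does not invalidate regression on its pseudo-observations. For restricted means the outcome parallels the right-censored case, where the sandwich variance also omits a second-order term (Jacobsen and Martinussen, 2016; Overgaard, Parner and Pedersen, 2018). For survival probabilities the regression converges at the rate of the NPMLE itself, up to logarithms.

The assumptions do impose limits. Inspections may not depend on the covariates. They may not be arbitrarily close to one another, and they must start at a time when $F$ is already positive. Restricted means are accordingly taken within $[a,b]$, the range on which $F$ is identified. For survival probabilities we obtained a rate but no limit distribution, so Theorem 3(b) does not justify normal confidence intervals. These extensions, as well as competing risks and finite-sample accuracy, are left for further work.

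## Appendix A. All $n+1$ estimates are close to $F$

**Notation.** Put $h=n^{-1/3}$ and $N=n^{1/3}$. We write $x\lesssim y$ for $x=\tilde O(y)$. Random bounds hold on an event of probability tending to one, simultaneously for all the intervals, functions and indices mentioned. The letters $c$ and $C$ denote positive constants.

Intervals are of the form $J=[s,t)\subset[a,b)$. The *size* of $J$ is $[J]=1+n|J|$, so that length $\lesssim h$ means size $\lesssim N^2$. For a function $\lambda$, put $\lambda(J)=\lambda(t)-\lambda(s)$. The norm $\|v\|_J$ is $\sup_J|v|$ plus the variation of $v$ on $J$. The norms $\|v\|_1$ and $\|v\|_2$ refer to Lebesgue measure.

An *endpoint* $e$ is a finite $L_j$ or $R_j$. Almost surely the endpoints are distinct and lie in $(a,b)$. The *partner* $e^*$ is the other end of the same interval, possibly infinite. We write $e\in i$ if $e$ belongs to individual $i$. The score of an endpoint is
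$$\xi(e)=1/\{F(e)-F(e^*)\},$$
which is bounded by (A1) and (A2). Summed over the endpoints of one individual, $v(e)\xi(e)$ gives $\Delta v/p$, and $v(e)\xi(e)^2\{\tilde v(e)-\tilde v(e^*)\}$ gives $\Delta v\,\Delta\tilde v/p^2$. Conditioning on the inspection times shows that
$$E\sum_{e\in J}\xi(e)=0,\qquad E\sum_{e\in J}\xi(e)^2=n\int_J\kappa,\qquad E\sum_{e\in J}\xi(e)^2v(e^*)=n\int_JKv .$$
In particular, $E(\Delta v/p)=0$ and $E(\Delta v\,\Delta\tilde v/p^2)=\int v\,\mathcal I\tilde v$.

For bounded $A$, the function $H(t)=\operatorname{cov}\{A,1(T\le t)\}$ is Lipschitz on $[a,b]$. With $\chi=\Delta H/p$, (A1) gives
$$E(A\mid X)=EA+\chi,\qquad E(A\,\Delta v/p)=\int v\,\mathcal IH.\tag{4}$$

**Lemma 1.** *The operator $\mathcal I$ has a bounded inverse on the bounded functions, and $\|v\|_1\le C\|\mathcal Iv\|_1$. The function $Kv$ is Lipschitz with constant $C\|v\|_\infty$. If $\psi$ is piecewise Lipschitz, so is $\mathcal I^{-1}\psi$.*

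*Proof.* The claim about $Kv$ follows from (A2) and (A3). These also show that $\kappa$ is Lipschitz and bounded below. The kernel $k(t,s)/\kappa(t)$ defines a Markov chain with killing. From any $t$, the chain is killed or moves left by at least $\delta$ with probability at least $\{q_-(t)+\int q(s,t)ds\}/\kappa(t)\ge c$. A fixed power of $\kappa^{-1}K$ therefore has norm below one, and the Neumann series converges. The $L^1$ bound follows by symmetry of $\mathcal I$. The last claim follows from $u=(\psi+Ku)/\kappa$. ∎

Let $\mathbb G\{\cdot\}$ denote a sum over all endpoints minus its expectation, with any random functions held fixed in the expectation. Let $w=w(e,e^*,Z)$ be any of finitely many fixed bounded functions.

**Lemma 2.**

*(a) Every $J$ contains $\lesssim[J]$ endpoints. If $|J|\ge(\log n)^2/n$, it contains at least $cn|J|$ left endpoints and at least $cn|J|$ right endpoints.*

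*(b) $\mathbb G\{w\,v(e)1_J(e)\}\lesssim[J]^{1/2}\|v\|_J$.*

*(c) Let $\alpha$ and $\gamma$ be step functions bounded by one, with at most $\ell\le n$ steps. For $v=\gamma$ or $v=\gamma-F$,*
$$\mathbb G\{w\,\alpha(e)v(e^*)\}\lesssim(\ell n)^{1/2}\|\alpha\|_2\|v\|_2+\ell\|\alpha\|_\infty\|v\|_\infty+1 .$$

*(d) For every $v$ of bounded variation,*
$$\sum_{e\in J}|v(e)|\lesssim n\int_J|v|+\|v\|_J,\qquad \sum_{e\in J}|v(e^*)|\lesssim n|J|\,\|v\|_1+\|v\|_{[a,b)} .$$

*Proof.* For (c), round the jump locations and the values to a grid of mesh $n^{-6}$. With probability tending to one, no grid cell holds two endpoints. Rounding then changes the centered sum by $O(\ell\|\alpha\|_\infty\|v\|_\infty+1)$ and increases the right side by at most $O(1)$. There are $n^{O(\ell)}$ rounded pairs. For each pair, an individual contributes a term of order $\|\alpha\|_\infty\|v\|_\infty$. Its variance is $O(\|\alpha\|_2^2\|v\|_2^2)$, because finite pairs $(L,R)$ have a bounded density. Bernstein's inequality and a union bound give (c).

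The same argument gives (a), and (b) for $v=1$. Summation by parts extends (b) to general $v$.

In particular, $\lesssim1+n|J||J'|$ endpoints have $e\in J$ and $e^*\in J'$. To obtain (d), apply this bound and (a) to the components of $\{|v|>x\}$ and integrate over $x$. The number of components integrates to at most the variation norm. ∎

Let $\xi_i(e)=1/\{\hat F_i(e)-\hat F_i(e^*)\}$ for $e\notin i$, where $i=0$ excludes nobody. Let $n_i$ be the size of the sample used by $\hat F_i$, and put
$$\lambda_i(t)=n_i-\sum_{j\ne i}\frac{1(L_j<t\le R_j)}{\hat F_i(R_j)-\hat F_i(L_j)} .$$
Differentiating the log likelihood toward a point mass gives $\lambda_i\ge0$, while $\int\lambda_i\,d\hat F_i=0$. Hence
$$\lambda_i\ge0,\qquad \lambda_i=0\text{ at the atoms of }\hat F_i,\qquad \lambda_i(J)=\sum_{e\in J,\ e\notin i}\xi_i(e).\tag{5}$$

Put $f_i=\hat F_i-F$ and $\rho(t)=h+\{1+n\min(t-a,b-t)\}^{-1/2}$. The next lemma gives bounds of the kind obtained by Groeneboom (1996), here for all the estimates at once and up to the boundary.

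**Lemma 3.** *For all $0\le i\le n$:*

*(a) $\xi_i(e)\lesssim1$ for $e\notin i$.*

*(b) $f_i\lesssim\rho$ on $[a,b)$.*

*(c) Consecutive atoms of $\hat F_i$ are $\lesssim h$ apart, and there are atoms within $\lesssim1/n$ of $a$ and of $b$.*

*Proof.* Regard an observation as the inspection times together with the interval containing $T$. Under $G$ its density is $p_G=G(R)-G(L)$. Since $p\ge c$, the functions $\{(p_G+p)/2\}^{1/2}$ inherit the $L^2$ bracketing entropy $O(1/\epsilon)$ of bounded monotone functions (van der Vaart and Wellner, 1996, Theorem 2.7.5). Under this entropy bound, the Hellinger error of a maximum likelihood estimate exceeds $Ch$ with probability at most $Ce^{-cnh^2}$ (van de Geer, 2000, Theorem 7.4). As $\nu$ is bounded, the total variation distance between $p_G$ and $p$ is at least $cE\sum_l|G-F|(C_l)\ge c\|G-F\|_1$. Thus $\max_i\|f_i\|_1\le Ch$. By monotonicity, $\max_i|f_i|\to0$ uniformly on compact subsets of $(a,b)$.

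(a) Fix a small $\epsilon>0$. All fitted probabilities are now at least $c$, except possibly for intervals $(-\infty,R]$ with $R<a+\epsilon$ and $(L,\infty)$ with $L>b-\epsilon$. In the first case, let $J\ni R$ be the interval between consecutive atoms. It ends by $a+2\epsilon<a+\delta$. Its right endpoints therefore all have score $1/\hat F_i(R)$, its left endpoints have bounded scores, and the scores sum to zero by (5). There is at least one right endpoint, so by Lemma 2(a) the ratio of left to right endpoints is $\lesssim1$. Hence $1/\hat F_i(R)\lesssim1$. The second case is symmetric.

(b) We have
$$\xi_i(e)=\xi(e)-\xi(e)\xi_i(e)\{f_i(e)-f_i(e^*)\},\qquad 1\le\xi(e)\xi_i(e)\lesssim1.\tag{6}$$
By Lemma 2(b) and (d),
$$\lambda_i(J)=-\sum_{e\in J,\ e\notin i}\xi(e)\xi_i(e)f_i(e)+\tilde O([J]^{1/2}+[J]h).$$
Suppose $f_i(t)=x>0$. Let $y\le t$ be the last atom, and take $J=[y,t+s)$ with $s=\min(cx,b-t)$. For small $c$ we have $f_i\ge x/2$ on $J$, and $\lambda_i(J)\ge0$ by (5). This gives $x\lesssim h+(1+ns)^{-1/2}$, by Lemma 2(a) if $s\ge(\log n)^2/n$ and trivially otherwise. Hence $x\lesssim\rho(t)$. If $f_i(t)=-x<0$, use $J=[t-s,z)$, where $z>t$ is the next atom and $s=\min(cx,t-a)$.

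(c) If $\hat F_i$ is constant on $J$, applying (b) at the two quartiles of $J$ gives $|J|\lesssim h+[J]^{-1/2}$, so $|J|\lesssim h$. The smallest right endpoint in the sample is an atom, and some atom exceeds the largest left endpoint. Lemma 2(a) finishes the proof. ∎

By (6), $\xi_i(e)-\xi(e)\lesssim\rho(e)+\rho(e^*)$, and
$$\xi_i(e)=\xi(e)-\xi(e)^2\{f_i(e)-f_i(e^*)\}+\tilde O\{\rho(e)^2+\rho(e^*)^2\}.\tag{7}$$
Since $\|\rho\|_2\lesssim h\le\rho$, Lemma 2(d) gives
$$\sum_{e\in J}\{\rho(e)+\rho(e^*)\}\lesssim1+n\int_J\rho,\quad\text{which is }\lesssim[J]^{1/2}\text{ when }|J|\lesssim h.\tag{8}$$

## Appendix B. Together, the estimates jump at only about $n^{1/3}$ places

Call $a$, $b$ and all atoms of $\hat F_0,\dots,\hat F_n$ *knots*. Let $W(t)=\sum_{e<t}\xi(e)$. A point $t$ of the grid $a+\mathbb Z/n$ is an *$\eta$-candidate* if
$$W(s)-W(t)\ge-\eta\Big(1+n\Big|\int_t^s\rho\Big|\Big)\quad\text{for all }s\in[a,b].\tag{9}$$
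An atom of $\hat F_i$ minimizes $\lambda_i$. By (5) and (8), there is a fixed power $\eta$ of $\log n$ such that rounding any atom down to the grid gives an $\eta$-candidate. Candidates depend only on the true scores, which allows their probabilities to be bounded directly.

Consider an event determined by the individuals with an endpoint in a fixed window of length $o(1)$. Its probability is at most $C$ times its probability under a Poisson($n$) sample size, because the ratio of the Binomial$(n,\pi)$ to the Poisson$(n\pi)$ probabilities is bounded for $\pi\le1/2$. Each individual has at most one endpoint in the window. In the Poisson model, $W$ therefore has independent centered increments there, with bounded jumps, and $W(J)$ has variance of order $n|J|$.

**Lemma 4.** *Let $\eta$ be of the order of a fixed power of $\log n$. Let $J$ have length $m/n\lesssim h$ and one end at $t$, and suppose $\rho\lesssim m^{-1/2}$ on $J$. In the Poisson model, the inequality in (9) holds throughout $J$ with probability $\lesssim m^{-1/2}$.*

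*Proof.* This is the usual gambler's ruin estimate. Let $Y_x=W(s)-W(t)$, where $x=n|s-t|$. The event requires $Y_x\ge-\eta-\gamma x$ for $x\le m$, with $\gamma\lesssim m^{-1/2}$. By reducing $m$ by a power of $\log n$, we may assume that $\gamma\sqrt m$ is below a small constant. We may also assume $1\le\eta\le\sqrt m$.

Stop at the first time $\sigma$ at which $Y$ crosses this lower boundary or reaches $\sqrt m$, or else at time $m$. Then $|Y_\sigma|\le C\sqrt m$, and optional stopping gives
$$E|Y_\sigma|=2EY_\sigma^-\le C(\eta+\gamma E\sigma),\qquad cE\sigma\le EY_\sigma^2\le C\sqrt m\,E|Y_\sigma| .$$
Hence $E\sigma\le C\eta\sqrt m$ and $E|Y_\sigma|\le C\eta$. The probability in question is at most $P(\sigma=m)+P(Y_\sigma\ge\sqrt m)\le C\eta/\sqrt m$. ∎

**Lemma 5.**

*(a) Every interval of length $h$ contains $\lesssim1$ knots.*

*(b) No individual has two endpoints that are each within $2n^{-7/8}$ of a knot.*

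*(c) Every interval of length $n^{-7/8}$ contains at most $48$ endpoints whose partners are within $n^{-1/2}$ of a knot.*

*Proof.* (a) Cover $[a,b)$ by windows $J$ of length at most $h$ on which $\rho\le C[J]^{-1/2}$. Use length about $h$ in the interior and dyadically decreasing lengths, down to $1/n$, near $a$ and $b$.

Take $\ell$ grid points in a window, with spacings $m_1/n,\dots,m_{\ell-1}/n$. Apply Lemma 4 to the two halves of each spacing. By independence, all $\ell$ points are $3\eta$-candidates with probability at most $C\prod_l\{(\log n)^C/m_l\}$, with $C$ independent of $\ell$. The number $Q$ of such candidates in the window thus satisfies $E\binom Q\ell\le Cn(\log n)^{C\ell}$. Take $\ell=\lceil\log n\rceil$ and use $\binom Q\ell\ge(Q/\ell)^\ell$ for $Q\ge\ell$. Then
$$P\{Q\ge e^3\ell(\log n)^C\}\le Cn^{-2}.$$
A union bound over the windows proves (a), since each grid cell holds $\lesssim1$ endpoints. It also shows that the total number of $3\eta$-candidates is at most a deterministic $N'\lesssim N$.

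(b, c) Remove at most $25$ specified individuals. Every $\eta$-candidate of the full sample is a $2\eta$-candidate of the reduced sample, and every such candidate is a $3\eta$-candidate of the full sample. On the event just obtained, all knots therefore lie within $1/n$ of a set of at most $N'+2$ points, and this set is a function of the reduced sample.

Conditioning on the reduced sample and summing over the removed individual shows that (b) fails on this event with probability $\lesssim n(Nn^{-7/8})^2=n^{-1/12}$. Likewise, a fixed interval of length $n^{-7/8}$ contains $25$ endpoints of the kind in (c) with probability $\lesssim(n\cdot n^{-7/8}\cdot Nn^{-1/2})^{25}=n^{-25/24}$. Summing over a partition into such intervals proves (c). ∎

The knots cut $[a,b)$ into $\lesssim N$ *pieces* $I$ of length $\lesssim h$, on each of which all the estimates are constant. Let $g(t)$ be the size of the piece containing $t$, with $g(\pm\infty)=\infty$. Then
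$$\sum_I[I]^{1/2}\lesssim N^2,\qquad \sum_e1/g(e)\lesssim N.\tag{10}$$

## Appendix C. Deletion effects are small and do not accumulate at any point

Let $d_i=\hat F_0-\hat F_i$ and $D=\sum_i|d_i|$. At $e\in i$, the function $\lambda_0-\lambda_i$ jumps by $\xi_0(e)$. At $e\notin i$ it jumps by
$$-\xi_0(e)\xi_i(e)\{d_i(e)-d_i(e^*)\}.\tag{11}$$
The weight satisfies $1\le\xi_0\xi_i\lesssim1$, and it is the same at both endpoints of an individual.

Suppose $J$ starts at an atom of $\hat F_0$ and ends at an atom of $\hat F_i$. Then $(\lambda_0-\lambda_i)(J)\ge0$ by (5), so
$$\sum_{e\in J,\ e\notin i}\xi_0(e)\xi_i(e)\{d_i(e)-d_i(e^*)\}\le\sum_{e\in J,\ e\in i}|\xi_0(e)| .\tag{12}$$
With the two estimates interchanged, the same holds for $-d_i$. The next proof is a discrete form of the level-set argument used for $L^1$ bounds in elliptic equations.

**Lemma 6.** *For every $i$, $\ \sum_e|d_i(e)|+n\|d_i\|_1\lesssim1$. Consequently $d_i\lesssim1/g$ and $\lambda_0-\lambda_i\lesssim1$.*

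*Proof.* The function $d_i$ rises only at atoms of $\hat F_0$ and falls only at atoms of $\hat F_i$. For $x>0$, (12) therefore applies to every component of $\{d_i>x\}$. Add these inequalities. Individuals with both endpoints in the set cancel, and all remaining terms on the left are positive. Doing the same for $-d_i$ yields
$$\#\{e:\ |d_i(e)|>2x,\ |d_i(e^*)|\le x\}\lesssim1/x,\qquad 0<x\le1 .$$

Let $Q_l=\sum_{e<a+l\delta}|d_i(e)|$, so that $Q_0=0$. A right endpoint below $a+(l+1)\delta$ has its partner below $a+l\delta$. The number of such right endpoints with $|d_i(e)|>2x$ is thus $\lesssim(1+Q_l)/x$. Integrating over $1/n\le x\le1$ shows that their values $|d_i(e)|$ sum to $\lesssim1+Q_l$.

Divide the part of $[a,b)$ below $a+(l+1)\delta$ into cells of length between $(\log n)^2/n$ and twice that. Each cell contains a right endpoint, and $d_i$ has variation at most $2$. The suprema of $|d_i|$ over the cells therefore sum to $\lesssim1+Q_l$, and hence $Q_{l+1}\lesssim1+Q_l$. A bounded number of steps covers $[a,b)$, and the sum of the suprema also bounds $n\|d_i\|_1$ up to logarithms.

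The bound $d_i\lesssim1/g$ follows because $d_i$ is constant on pieces. Finally, $\lambda_0-\lambda_i$ has variation $\lesssim1$ by (11). It is at most zero at the atoms of $\hat F_0$ and at least zero at the atoms of $\hat F_i$. ∎

**Lemma 7.** $\sup D\lesssim1$.

*Proof.* Suppose $d_i(t)>0$. Let $J$ run from the last atom of $\hat F_0$ not exceeding $t$ to the first atom of $\hat F_i$ exceeding $t$. By monotonicity, $d_i\ge d_i(t)$ on $J$. Since $J$ starts at an endpoint, it contains $\gtrsim[J]$ endpoints. Also $2[J]\ge g(t)+n|e-t|$ for $e\in J$. Thus (12) gives
$$|d_i(t)|\lesssim\sum_e\frac{|d_i(e^*)|+1(e\in i)}{g(t)+n|e-t|},$$
and the same holds when $d_i(t)<0$. Summing over $i$ and grouping the distances dyadically,
$$D(t)\lesssim1+\sup_{m\ge g(t)}B(t,m),\qquad B(t,m)=\frac1m\sum_{|e-t|\le m/n}D(e^*).$$

Let $D_0=\sup D$. Let $D_1$ and $D_2$ be the suprema of $D$ over $\{g\ge n^{1/8}\}$ and $\{g\ge n^{1/2}\}$. We use three bounds.

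- If $m\ge n^{1/2}$, apply Lemma 2(d) with $\|D\|_1\lesssim1$ and $\|D\|_{[a,b)}\lesssim ND_0$. This gives $B\lesssim1+n^{-1/6}D_0$.
- If $m\ge n^{1/8}$, Lemma 5(c) gives $B\lesssim D_2+n^{-1/8}D_0$.
- If $g(t)\le m<n^{1/8}$, every $e$ in the sum is within $2n^{-7/8}$ of a knot. Lemma 5(b) gives $B\lesssim D_1$.

It follows that
$$D_2\lesssim1+n^{-1/6}D_0,\qquad D_1\lesssim1+D_2+n^{-1/8}D_0,\qquad D_0\lesssim1+D_1+n^{-1/8}D_0 .$$
Hence $D_0\lesssim1+n^{-1/8}D_0$, and the last term can be absorbed. ∎

## Appendix D. Most jumps are nearly shared by all the estimates

Define
$$r(t)=1+n\max_{0\le i\le n}\operatorname{dist}(t,\text{atoms of }\hat F_i).$$
By Lemma 3, $r\lesssim N^2$ and $r(a)+r(b)\lesssim1$. Within distance $r(t)/n$ of $t$, each $\lambda_0-\lambda_i$ takes both a nonpositive and a nonnegative value. Bounding it by its variation there, and using (11) and Lemma 7, gives
$$\sum_i|\lambda_0(t)-\lambda_i(t)|\lesssim r(t).\tag{13}$$

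**Lemma 8.** *The sum of $r(y)^{1/2}$ over all knots $y$ is $\lesssim n^{4/9}$. For fixed $t_0\in(a,b)$, the piece containing $t_0$ has length $\gtrsim h$, and $r\lesssim N$ at both of its ends.*

*Proof.* We show that a large $r(y)$ forces a near tie among three candidates, and that such ties are rare. Knots within $\tilde O(h)$ of $a$ or $b$ contribute $\lesssim N$ to the sum by Lemma 5(a). We discard enough of them that all triples below lie in $[a+2h,b-2h]$.

*Step 1: a large $r(y)$ forces a tie.* Let $r(y)\ge m\ge8$, and let $i$ attain the maximum in $r(y)$. Let $x<y<z$, with $x$ and $z$ consecutive atoms of $\hat F_i$. Since $y$ is an atom of some estimate, Lemma 6 gives $\lambda_i(y)\lesssim1$. Hence $\lambda_i(J)\lesssim1$ for both $J=[x,y)$ and $J=[y,z)$.

Replace $\hat F_0$ by $F(a)$ on $[a,a+h)$ and by $F(b)$ on $[b-h,b)$, and let $f^\circ$ be the resulting step function minus $F$. Then $\|f^\circ\|_\infty\lesssim h$ and $\|f_0-f^\circ\|_1\lesssim h^2$. For any $v$, put
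$$\varepsilon_v(J)=\mathbb G\{1_J(e)\xi(e)^2v(e^*)\}.$$

Sum (7) over $J$. The quadratic remainders total $\tilde O(1)$ by Lemma 2(d). Replacing $f_i(e^*)$ by $f^\circ(e^*)$ costs $\tilde O(1)$ by Lemmas 6 and 2(d). Since $\|f_i\|_J\lesssim h$, Lemma 2(b) then gives
$$W(J)-n\int_J\kappa\{\hat F_i(x)-F\}+n\int_JKf^\circ+\varepsilon_{f^\circ}(J)=\tilde O(1).$$
By Lemma 1, $Kf^\circ/\kappa$ is constant on $[x,z)$ up to $\tilde O(h^2)$. Put $V(J)=W(J)+n\int_J\kappa F$, and let $\varepsilon_y$ be the larger of the two values $|\varepsilon_{f^\circ}(J)|$. There is then a bounded number $\gamma$, common to both intervals, such that
$$V(J)-\gamma n\int_J\kappa\lesssim1+\varepsilon_y .$$

This remains true after rounding $x,y,z$ down to the grid, which makes them candidates. Let $J_1$ be the shorter and $J_2$ the longer of the rounded intervals. Then $n|J_1|\ge m/2$, and eliminating $\gamma$ gives
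$$\Big|V(J_1)-\frac{\int_{J_1}\kappa}{\int_{J_2}\kappa}\,V(J_2)\Big|\le\tau\tag{14}$$
with $\tau\lesssim1+\varepsilon_y$. We call a triple of candidates of diameter $\lesssim h$ that satisfies (14) a *$\tau$-tie*.

*Step 2: ties are rare.* Fix three grid points, with $n|J_1|=m_1\le m_2=n|J_2|$, and a deterministic $\tau\ge1$. Work in the Poisson model. Apply Lemma 4 to the intervals of length $h$ just outside $x$ and $z$, and to the two outer thirds of each of $J_1$ and $J_2$. These six independent conditions have joint probability $\lesssim N^{-2}m_1^{-1}m_2^{-1}$.

Given all other increments, (14) confines the increment of $W$ over the middle third of $J_1$ to an interval of length $2\tau$. By the Berry–Esseen inequality, this has probability $O(\tau m_1^{-1/2})$. Summing over $m_1\ge m/2$ and over $m_2$, the expected number of such ties with a given left point is
$$\lesssim\tau\,m^{-1/2}N^{-2}.\tag{15}$$
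There are $O(N^3)$ left points, and each grid triple arises from $\lesssim1$ knots $y$. By Markov's inequality, simultaneously for all dyadic $m$,
$$\#\{y:\ r(y)\ge m,\ \varepsilon_y\le m^{1/6}\}\lesssim Nm^{-1/3}.$$

*Step 3: few of the $\varepsilon_y$ are large.* The point is that they all involve the same function $f^\circ$. For a nonempty set $\mathcal Y$ of the knots considered, let $\alpha=\sum_{y\in\mathcal Y}\pm1_{J_y}$, with the intervals and signs chosen to attain $\varepsilon_y$. By Lemma 5(a), $\alpha$ has $\lesssim N$ steps, $\|\alpha\|_\infty\lesssim1$, and $\|\alpha\|_2^2\lesssim h|\mathcal Y|$. Lemma 2(c) gives
$$\sum_{y\in\mathcal Y}\varepsilon_y\lesssim(Nn)^{1/2}(h|\mathcal Y|)^{1/2}h+Nh+1\lesssim(N|\mathcal Y|)^{1/2}.$$
Thus $\lesssim Nm^{-1/3}$ knots have $\varepsilon_y>m^{1/6}$, and every $\varepsilon_y$ is $\lesssim N^{1/2}$.

*Step 4: conclusion.* Steps 2 and 3 show that $\lesssim Nm^{-1/3}$ of the retained knots have $r(y)\ge m$. Multiplying by $m^{1/2}$ and summing over dyadic $m\lesssim N^2$ gives the bound $N^{4/3}=n^{4/9}$.

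Near $t_0$, a grid point is a candidate with probability $\lesssim N^{-2}$ by Lemma 4. For large $C$, there is therefore no candidate within $h/(\log n)^C$ of $t_0$, with probability tending to one. By (15), with $\tau\lesssim N^{1/2}$, the expected number of ties within $\tilde O(h)$ of $t_0$ that have $m_1\ge m/2$ is $\lesssim(N/m)^{1/2}$. This tends to zero for $m=N(\log n)^C$ with $C$ large. ∎

## Appendix E. The weighted sum of deletion effects nearly solves the information equation

Fix a bounded $A$, write $A_i=A(Z_i)$, and put
$$S=\sum_iA_id_i,\qquad U=S-H,\qquad \Lambda=\sum_iA_i(\lambda_0-\lambda_i).$$
By Lemma 7 and (13), $S\lesssim1$ and $\Lambda\lesssim r$.

Let $e\in j$, and write $A_e=A_j$. In (11), substitute $\xi_i=\xi_0+\xi_0\xi_i\{d_i(e)-d_i(e^*)\}$. The jump of $\Lambda$ at $e$ becomes
$$A_e\xi_0(e)-\xi_0(e)^2\{S(e)-S(e^*)\}+\omega_e,\tag{16}$$
where
$$\omega_e=\xi_0(e)^2\Big[A_j\{d_j(e)-d_j(e^*)\}-\sum_{i\ne j}A_i\xi_i(e)\{d_i(e)-d_i(e^*)\}^2\Big].$$
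Lemmas 6 and 7 give $\omega_e\lesssim1/g(e)+1/g(e^*)$. Hence $\sum_e|\omega_e|\lesssim N$ by (10).

**Lemma 9.** *We have*
$$\sum_I[I]^{1/2}\|U\|_I\lesssim n^{4/9},\qquad \|\Lambda\|_1\lesssim n^{4/9}.$$
*For fixed $t_0\in(a,b)$, moreover, $\Lambda(t_0)\lesssim N$ and $\mathcal IU(t_0)\lesssim h$.*

*Proof.* Sum (16) over a subinterval $J$ of a piece $I=[y,z)$. Replace $\xi_0$ by $\xi$ using (8). Since $S$ is constant on $I$, Lemma 2(b) and (4) give
$$\Lambda(J)+n\int_J\mathcal IU\lesssim E_I:=[I]^{1/2}+\sum_{e\in I}|\omega_e|+\sup_{J'\subset I}|\varepsilon_S(J')| .\tag{17}$$
Apply Lemma 2(c) with $v=S$ and $\alpha=\sum_I\pm[I]^{-1/2}1_{J_I}$, for arbitrary signs and intervals $J_I\subset I$. Both functions have $\lesssim N$ steps, and $\|\alpha\|_2^2\lesssim N/n$. It follows that
$$\sum_IE_I/[I]^{1/2}\lesssim N .$$

On $I$, the function $\mathcal IU$ is $\lesssim1$ and has Lipschitz constant $\lesssim1$. Also $[I]\,|I|\lesssim[I]^{1/2}$. Taking $J=I$ in (17), and then general $J$, we obtain
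$$[I]\sup_I|\mathcal IU|\lesssim B_I,\qquad \sup_I|\Lambda|\lesssim r(y)+B_I,\qquad B_I:=\min\{[I],\,r(y)+r(z)\}+E_I .\tag{18}$$
A minimum is at most a geometric mean, so Lemma 8 gives
$$\sum_IB_I/[I]^{1/2}\lesssim n^{4/9}.$$
Since $|I|r(y)\lesssim r(y)^{1/2}$ and $|I|\lesssim[I]^{-1/2}$, the bound on $\|\Lambda\|_1$ follows.

Since $|I|/[I]\le1/n\lesssim N^{-2}[I]^{-1/2}$, we also have $\|\mathcal IU\|_1\lesssim N^{-2}n^{4/9}$. By Lemma 1, $\|U\|_1$ satisfies the same bound. From $\kappa U=\mathcal IU+KU$ and the Lipschitz continuity of $H$,
$$\|U\|_I\lesssim\sup_I|\mathcal IU|+\|U\|_1+h .$$
Together with (10), this proves the first bound.

Finally, let $I_0$ be the piece containing $t_0$, and let $J\subset I_0$. Lemma 2(b) gives $\varepsilon_H(J)\lesssim N$. Lemma 2(c) for indicators of intervals, with summation by parts on each piece, gives
$$\varepsilon_U(J)\lesssim\sum_I\{(h[I])^{1/2}+1\}\|U\|_I\lesssim h^{1/2}n^{4/9}+N\lesssim N .$$
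Hence $E_{I_0}\lesssim N$. By Lemma 8, $B_{I_0}\lesssim N$ and $[I_0]\gtrsim N^2$. The last two claims now follow from (18). ∎

## Appendix F. The theorems follow from these bounds

*Proof of Theorem 1.* By (4), $E(A\varphi)=\int\psi H$ for every bounded $A$. This is the statement about $E(\theta+\varphi\mid Z)$.

Write $f=f_0$. We first derive the linearization of the estimate itself. Applying Lemma 3(b) at the midpoint of a piece gives $\|f\|_I\lesssim[I]^{-1/2}$. Lemma 2(b) and (d) therefore give
$$\mathbb G\{w\,f(e)\}\lesssim N,\qquad \sum_e\rho(e)^2\lesssim N.\tag{19}$$
Every point is within $\tilde O(h)$ of an atom of $\hat F_0$, so $\lambda_0\lesssim N$ by (5), (8) and Lemma 2(b). Summation by parts gives $\sum_eu(e)\xi_0(e)\lesssim N$. Expanding this sum by (7) and using (19),
$$\int\psi f=P_n\varphi+\tilde O(n^{-2/3}).\tag{20}$$

To prove (1), integrate $u$ against the jumps of $\lambda_0-\lambda_i$. By (11) and symmetry, the result is
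$$\sum_{e\in i}u(e)\xi_0(e)-\sum_{e\notin i}d_i(e)\,\xi_0(e)\xi_i(e)\{u(e)-u(e^*)\}.$$
By summation by parts and (13), the absolute values of these quantities sum over $i$ to $\lesssim N^2$. The first term differs from $\varphi(X_i)$ by $\lesssim\sum_{e\in i}\rho(e)$. The second sum differs from $n\int\psi d_i$ by $\lesssim\sum_I[I]^{1/2}\sup_I|d_i|$, by (8) and Lemma 2(b). Lemma 7, (8) and (10) now give
$$\sum_i\Big|n\int\psi d_i-\varphi(X_i)\Big|\lesssim N^2 .$$
Each summand is $\lesssim1$ by Lemma 6. Since
$$\hat\theta_i=\theta+\int\psi f+(n-1)\int\psi d_i,\tag{21}$$
this proves (1).

To prove (2), integrate $u$ against the jumps of $\Lambda$. The function $u$ is Lipschitz apart from finitely many fixed jumps, and $|\Lambda(a)|+|\Lambda(b)|\lesssim1$. By summation by parts and Lemma 9, the result is $\lesssim n^{4/9}$. With $\hat p=p+\Delta f$, (16) turns this into
$$P_n\frac{\Delta u\,\Delta U}{\hat p^2}=P_n\Big(\frac{A\,\Delta u}{\hat p}-\frac{\Delta u\,\Delta H}{\hat p^2}\Big)+\tilde O(n^{-5/9}).\tag{22}$$

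The left side equals $n^{-1}\sum_eU(e)\xi_0(e)^2\{u(e)-u(e^*)\}$. By (8) and Lemma 2(b) on each piece, followed by Lemma 9, this is $\int\psi U+\tilde O(n^{-5/9})$.

The function averaged on the right side equals
$$\varphi(A-\chi)-\frac{\Delta f}{p}\,\varphi(A-2\chi)+\tilde O\{(\Delta f)^2\}.$$
By (19), at a cost of $\tilde O(n^{-2/3})$ we may drop the last term and replace the average of the middle term by its expectation with $f$ fixed. By (4), that expectation, including the sign, is $-EA\int\psi f+\int\psi_1f$. Here $\psi_1$ is defined by $\int\psi_1v=E(\varphi\chi\,\Delta v/p)$, that is,
$$\psi_1(t)=u(t)H(t)\Big\{\frac{q_-(t)}{F(t)^2}-\frac{q_+(t)}{(1-F(t))^2}\Big\}+\int k(t,s)\frac{\{u(t)-u(s)\}\{H(t)-H(s)\}}{F(t)-F(s)}\,ds .$$
This function is piecewise Lipschitz. Hence (20) applies to it, with influence function $\varphi_1=\Delta(\mathcal I^{-1}\psi_1)/p$. Equation (22) becomes
$$\int\psi S=\int\psi H+P_n\{\varphi(A-\chi)+\varphi_1\}-EA\int\psi f+\tilde O(n^{-5/9}).\tag{23}$$

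For every $v$ we have $E(\varphi_1\Delta v/p)=\int\psi_1v=E(\varphi\chi\,\Delta v/p)$, and $E(\varphi\chi)=\int\psi H$. Thus $\Pi(\varphi\chi)=\int\psi H+\varphi_1$. Since $\Pi\varphi=\varphi$, it follows that
$$\zeta_A=\varphi\chi-\int\psi H-\varphi_1 .$$
By (20) and (21),
$$\frac1n\sum_iA_i\hat\theta_i=\theta P_nA+EA\int\psi f+\int\psi S+\tilde O(n^{-1}).$$
Substituting (23) gives (2). ∎

*Proof of Theorem 2.* Here $\hat\theta_i=\hat F_0(t_0)+(n-1)d_i(t_0)$, so the first claim follows from Lemma 7.

The function $\psi=k(t_0,\cdot)$ is piecewise Lipschitz, and the function averaged in (23) is bounded with mean zero. Hence (20) and (23) give $KU(t_0)=\tilde O(n^{-1/2})$. By Lemma 9, $U(t_0)=\{\mathcal IU(t_0)+KU(t_0)\}/\kappa(t_0)\lesssim h$. With Lemma 3(b), this gives
$$\frac1n\sum_iA_i\hat\theta_i=F(t_0)\,EA+H(t_0)+\tilde O(h),$$
which is the second claim. ∎

*Proof of Theorem 3.* Let $\Psi_n(\beta)$ be the left side of (3) divided by $n$. Apply Theorem 1 or 2 to the components of $A(\beta_0,Z)$ and of its derivative. This gives $\Psi_n(\beta_0)\lesssim h$ and $\partial\Psi_n(\beta_0)/\partial\beta'\to-M$ in probability. The second derivatives of $\Psi_n$ are $\lesssim1+n^{-1}\sum_i|\hat\theta_i|\lesssim1$ near $\beta_0$.

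With probability tending to one, $\beta\mapsto\beta+M^{-1}\Psi_n(\beta)$ is therefore a contraction of the ball of radius $n^{-1/4}$ about $\beta_0$ into itself. Its unique fixed point satisfies
$$\hat\beta-\beta_0=\{M^{-1}+o_P(1)\}\Psi_n(\beta_0).$$
This proves existence, uniqueness and (b).

For (a), equation (2) gives
$$\Psi_n(\beta_0)=P_n\{A(\theta+\varphi-\mu)-\zeta_A\}+o_P(n^{-1/2}),$$
and the summands are bounded and centered. By (4), the conditional expectation given $X$ of any bounded function of $Z$ lies in the range of $\Pi$. Hence $A(\theta-\mu)$ is uncorrelated with $\zeta_A$, whereas
$$E(A\varphi\,\zeta_A')=E\{\varphi E(A\mid X)\,\zeta_A'\}=\Gamma .$$
The covariance of a summand is thus $\Sigma-2\Gamma+\Gamma=\Sigma-\Gamma$, and the central limit theorem applies.

By (1) and the consistency of $\hat\beta$, the matrix $n^{-1}\sum_iA(\hat\beta,Z_i)A(\hat\beta,Z_i)'\{\hat\theta_i-\mu(\hat\beta,Z_i)\}^2$ converges to $\Sigma$. This gives the limit of the sandwich estimate. If $T$ and $Z$ are independent, then $E(A\mid X)$ is constant, so $\zeta_A=0$. ∎
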